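\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\crn}{cr}
\DeclareMathOperator{\vb}{vb}

\begin{document}
\title{Simple Arcs in Virtual Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how many crossings are needed to draw a virtual knot as a union of $k$ simple arcs. We show that $5^{n/(2k)+o(n)}$ crossings suffice for a virtual knot with $n$ crossings, and that this exponent is attained for every $k\geq 2$ and every virtual bridge index. In particular, the growth rate $\lambda_b$ of the $2$-arc crossing number among knots of virtual bridge index $b$ equals $5^{1/4}$ for all $b$. This answers a question of Belousov, Chernov, Malyutin and Sadykov.
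\end{abstract}

\section{Introduction}
A $k$-arc diagram is a knot diagram that can be cut into $k$ arcs, none of which has a classical crossing with itself. Every classical knot has a $2$-arc diagram, also called a semimeander diagram \cite{BM}, and so does every virtual knot \cite{BCMS1}. The least number of classical crossings in a $k$-arc diagram of $K$ is the $k$-arc crossing number $\crn_k(K)$ \cite{Be1,BCMS1}. It is natural to ask how much larger it can be than the crossing number $\crn(K)$.

For classical knots Belousov \cite{Be2} obtained an exponential upper bound on $\crn_2$ with base $\sqrt[9]{431/8}\approx 1.557$. For virtual knots there is a polynomial bound when a minimal diagram consists of a bounded number of simple arcs \cite[Theorem 5]{BCMS1}. Belousov, Chernov, Malyutin and Sadykov \cite[Section 6]{BCMS2} expect an exponential upper bound in general. They define
$$\lambda_b=\limsup_{\substack{\crn(K)\to\infty\\ \vb(K)=b}}\crn_2(K)^{1/\crn(K)},$$
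where $\vb$ is the virtual bridge index, and they ask for the value of $\lambda_b$ and whether it depends on $b$ \cite[Question 3]{BCMS2}. We prove that
$$\lambda_b=5^{1/4}=1.495\ldots\qquad\text{for every }b\geq 1,$$
and that the corresponding rate for $k$ arcs is $5^{1/(2k)}$.

After a review of virtual knots in Section \ref{sec:basics}, we move $k$-arc diagrams to the surface of minimal genus. We do this by lifting to covering spaces, which only deletes crossings. The idea comes from Manturov's parity projection \cite{Ma}; see also Boden and Rushworth \cite{BR}.

In Section \ref{sec:push} we push a marked point around the shadow of a knot on this surface. The growth rate of the resulting homeomorphism depends only on the homotopy class of the shadow. We observe that it is at most $(8N/k+6)^k$ for a $k$-arc shadow with $N$ crossings, and we give shadows with $2m$ crossings for which it is at least $5^m$. Our way of following curves during the push is a form of the pretrack of Dowdall \cite{Do}, who compared this growth rate with the self-intersection number.

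In Section \ref{sec:upper} we prove the matching upper bound. We use the familiar device of pushing self-crossings off the ends of an arc (compare \cite{BM,Be1,BCMS1}). The exact exponent comes from a sharp inequality for Gauss words, together with a schedule that sweeps each arc from its middle in both directions at once.

The two bounds are combined in Section \ref{sec:rates}. Question 3 of \cite{BCMS2} also asks for the analogous rates $\mu_g$ among knots of fixed genus $g$. We show that $\mu_g\leq 5^{1/4}$, but we do not determine these numbers.

\section{Virtual knots and simple arcs}\label{sec:basics}
\subsection{Basics on virtual knots}
Knots and surfaces are oriented, and surfaces are connected. A virtual knot \cite{Ka} can be regarded as a knot in a thickened closed surface $\Sigma\times I$, taken up to isotopy, orientation preserving homeomorphisms of $\Sigma$, and the addition or removal of empty handles \cite{CKS}. Every virtual knot diagram can be redrawn on a closed surface with the same Gauss diagram, and conversely. So we work with diagrams on surfaces, and the word \emph{crossing} always means a classical crossing. The closed curve underlying a diagram is its \emph{shadow}.

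A knot in $\Sigma\times I$ is \emph{irreducible} if it cannot be isotoped off $c\times I$ for any essential simple closed curve $c\subset\Sigma$.

\begin{theorem}[Kuperberg \cite{Ku}]\label{thm:Ku}
Every virtual knot has an irreducible representative, which is unique up to isotopy and orientation preserving homeomorphisms of the surface.
\end{theorem}

The genus of this surface is the \emph{genus} of the virtual knot. A closed curve \emph{fills} $\Sigma$ if it cannot be homotoped off any essential simple closed curve. A knot whose shadow fills is clearly irreducible.

A \emph{strand} of a diagram is an arc between consecutive underpasses, and an \emph{overbridge} is a strand that contains an overpass. The \emph{virtual bridge index} $\vb(K)$ of a non-trivial virtual knot is the least number of overbridges in its diagrams. The colors of the overbridges determine a Fox coloring, so $K$ has at most $3^{\vb(K)}$ Fox $3$-colorings. In the other direction there is the following result. A \emph{marking move} marks an understrand at a crossing whose overstrand and other understrand are already marked.

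\begin{theorem}[Pongtanapaisan {\cite[Theorem 3.3]{Po}}]\label{thm:Po}
If all strands of a diagram of $K$ can be marked by marking moves, starting from $s$ marked strands, then $\vb(K)\leq s$.
\end{theorem}

\subsection{Diagrams with $k$ arcs}
\begin{definition}
Let $k\geq 2$. A diagram, or its shadow, has \emph{$k$ arcs} if its parameter circle can be cut at $k$ points, away from the crossings, so that no piece contains both preimages of a crossing. The least number of crossings in such a diagram of $K$ is $\crn_k(K)$.
\end{definition}

\begin{lemma}\label{lem:proj}
If a virtual knot $K$ has a $k$-arc diagram with $N$ crossings, then its irreducible representative has a $k$-arc diagram with at most $N$ crossings.
\end{lemma}
\begin{proof}
Among the $k$-arc diagrams of $K$ with at most $N$ crossings, choose a diagram $D$ on a surface $\Sigma$ of least genus. Suppose that the knot $L\subset\Sigma\times I$ given by $D$ is not irreducible. Then $L$ is isotopic to a knot $L'\subset F\times I$, where $F$ is a component of the complement of an open annulus around an essential simple closed curve.

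Let $\Sigma_F$ be the covering of $\Sigma$ that corresponds to $\pi_1(F)$. It is a copy of $F$ with open collars attached, so $L'$ lifts to $\Sigma_F\times I$. The isotopy from $L'$ to $L$ lifts too. The lift is an isotopy, since a lift of an embedding is an embedding, and it ends at a lift $\widetilde L$ of $L$.

Two parameters give a crossing of $\widetilde L$ only if they give a crossing of $D$. Hence the diagram of $\widetilde L$ has $k$ arcs and at most $N$ crossings. Now cap off the ends of $\Sigma_F$. The resulting closed surface has smaller genus than $\Sigma$, and in its thickening $\widetilde L$ is isotopic to a destabilization of $L'$. Thus $\widetilde L$ represents $K$, contrary to the choice of $D$.
\end{proof}

\section{Pushing a point along a shadow}\label{sec:push}
\subsection{The growth rate of a curve}
Let $\gamma$ be a loop in a closed surface $\Sigma$, based at $P$. Moving $P$ once around $\gamma$ and extending this motion to an isotopy of $\Sigma$, we obtain a homeomorphism $f_\gamma$ that fixes $P$. Its isotopy class relative to $P$ depends only on the class of $\gamma$ in $\pi_1(\Sigma,P)$ \cite[Section 4.2]{FM}.

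\begin{definition}
The \emph{growth rate} of $\gamma$ is
$$G(\gamma)=\sup_{\delta,c}\ \limsup_{t\to\infty}\ i\bigl(f_\gamma^{\,t}(\delta),c\bigr)^{1/t},$$
where $\delta$ and $c$ range over the essential simple closed curves in $\Sigma\setminus\{P\}$, and $i$ is the geometric intersection number in $\Sigma\setminus\{P\}$.
\end{definition}

If two loops are freely homotopic, then dragging the base point along its track conjugates one of the two mapping classes to the other. Therefore $G(\gamma)$ is invariant under free homotopy of $\gamma$ and under homeomorphisms of $\Sigma$.

We follow a curve $\delta$ during the push in this way. Divide a thin neighborhood of a generic curve $\gamma$ into \emph{cells}: a square around each crossing, and bands along the edges. We cut the bands further at $P$, and at any other chosen points. The moving point passes from cell to cell in the order prescribed by $\gamma$.

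Just after the point has entered a cell, it is surrounded by some nested small arcs of $\delta$, which have both ends on the side of entry. We call them \emph{fingers} and denote their number by $u$. Initially $u=0$. All other arcs in which $\delta$ meets the cells are \emph{ordinary}. To cross the cell, the point follows a path to the opposite side that meets each ordinary arc at most once, and it drags $\delta$ along. The effect is as follows.
\begin{enumerate}
\item[(F1)] Each finger leaves behind two ordinary arcs joining the side of entry to the side of exit, and it becomes a finger in the next cell.
\item[(F2)] Each ordinary arc met by the path is cut into two ordinary arcs, each with an end on the side of exit, and it contributes one new finger.
\end{enumerate}
All other ordinary arcs are unchanged. We may choose the point of exit freely on its side, since an isotopy preserving the cells takes any such point to any other. After $t$ circuits the curve is $f_\gamma^{\,t}(\delta)$.

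\begin{lemma}\label{lem:arcs}
If $\gamma$ has $k$ arcs and $N$ crossings, then $G(\gamma)\leq(8N/k+6)^k$.
\end{lemma}
\begin{proof}
Cut the bands at the $k$ cut points, and take $P$ to be one of these points. Suppose that the $j$-th arc passes through $N_j$ crossings, so that $\sum_j N_j=2N$. This arc passes through $2N_j+1$ cells, and they are distinct because the arc is simple.

Let $X$ be the maximum of $u$ and of the numbers of ordinary arcs in the individual cells, taken at the moment when the point starts along the $j$-th arc. Each cell on this arc still has at most $X$ ordinary arcs when the point reaches it. So $u\leq(2N_j+2)X$ until the end of the arc, and each cell is left with at most $2X+2(2N_j+2)X$ ordinary arcs. It follows that one circuit multiplies $X$ by at most
$$\prod_{j=1}^k(4N_j+6)\leq(8N/k+6)^k.$$

Outside the cells $\delta$ does not move. Inside a cell, each of its arcs can be arranged to meet a fixed curve $c$ a bounded number of times. Hence $i(f_\gamma^{\,t}(\delta),c)$ is at most a constant multiple of $X+1$, and the lemma follows.
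\end{proof}

\subsection{A family of curves with large growth rate}
Fix $m\geq 3$ and consider the Gauss word
$$a_1b_1a_1b_1\ \ a_2b_2a_2b_2\ \cdots\ a_mb_ma_mb_m.$$
At each crossing let the first passage run from west to east and the second from south to north. This determines an oriented ribbon graph. Capping its boundary with disks, we obtain a curve $\gamma_m$ with $2m$ crossings on a closed surface $\Sigma_m$. We name the edges according to the scheme
$$\xrightarrow{\ y_j\ }a_j\xrightarrow{\ p_j\ }b_j\xrightarrow{\ q_j\ }a_j\xrightarrow{\ r_j\ }b_j\xrightarrow{\ y_{j+1}\ },$$
with indices modulo $m$. Turning left at every crossing, we find exactly two faces, with boundaries
\begin{equation}\label{eq:faces}
\cdots\,y_j\,r_j\,p_j^{-1}q_j^{-1}r_j^{-1}p_j\,y_{j+1}\cdots
\qquad\text{and}\qquad
\cdots\,y_{j+1}^{-1}\,q_j\,y_j^{-1}\cdots.
\end{equation}
They have $6m$ and $2m$ corners. Thus $\chi(\Sigma_m)=2m-4m+2$, and $\Sigma_m$ has genus $m$.

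\begin{lemma}\label{lem:fill}
The curve $\gamma_m$, and each of its positive powers, fills $\Sigma_m$.
\end{lemma}
\begin{proof}
Give each quadrilateral of the dual cell decomposition the metric of a unit square. The two cone angles exceed $2\pi$, so the universal cover is a CAT(0) plane \cite[Chapter II.5]{BH}. The curve $\gamma_m$ runs along the midlines of the squares and is a closed geodesic.

Let $c$ be an essential closed curve, and represent it by a closed geodesic. This geodesic cannot lie in a face, so it meets $\gamma_m$. It then crosses $\gamma_m$ transversally somewhere, since if it runs along $\gamma_m$ it does so at a double point.

We obtain two lifts $\widetilde c$ and $\widetilde\gamma$ that cross transversally. The distance to $\widetilde\gamma$ is a convex function on $\widetilde c$. So the two ends of $\widetilde c$ lie on opposite sides of $\widetilde\gamma$ and go arbitrarily far from it. Homotopies of $c$ and of a power of $\gamma_m$ move these lifts a bounded distance, and therefore cannot make them disjoint.
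\end{proof}

\begin{theorem}\label{thm:growth}
$G(\gamma_m^{\,s})\geq 5^{ms}$ for all $s\geq 1$.
\end{theorem}
\begin{proof}
Put $P$ in the middle of the edge $y_1$. Each square has two incoming and two outgoing sides. Call a simple closed curve in the union of the cells \emph{regular} if
\begin{itemize}
\item its ordinary arcs in the bands run from one end to the other, and
\item each of its ordinary arcs in a square joins two different sides, at least one of which is outgoing.
\end{itemize}
The cycle $p_1q_1$ gives a regular curve $\delta$ without fingers.

\smallskip
\emph{Counting fingers.} In a band we let the moving point meet no ordinary arc. In a square we let it meet as few ordinary arcs as possible on its way to the side of exit. Then it meets no arc that has an end on that side. By (F1) and (F2), the curve stays regular.

The point must meet every \emph{transverse} arc of a square, that is, every arc joining the two sides by which the point neither enters nor leaves. Suppose that the point enters a square with $u$ fingers. By (F1) it leaves $2u$ arcs there. Its next visit to the square is along the other branch of $\gamma_m$, and for this visit these arcs are transverse. So by (F2) it then gains at least $2u$ fingers.

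Consequently, if the point reaches the block $a_jb_ja_jb_j$ with $u$ fingers, it leaves the block with at least $u+2u+2u=5u$ fingers. In the first circuit, the arc of $\delta$ in the square $b_1$ is not met at the first visit and is transverse at the second. Thus $u\geq1$ after the first block. It follows that $\delta_t=f_{\gamma_m}^{\,t}(\delta)$ is a regular curve with at least $5^{mt-1}$ fingers.

\smallskip
\emph{The fingers cannot be removed.} Let $T_j$ be a regular neighborhood of the union of the squares $a_j,b_j$ and the bands $p_j,q_j,r_j$. By \eqref{eq:faces} it is a torus with one boundary component $c_j$, which crosses $y_j$ and $y_{j+1}$ once each. The rest of $\Sigma_m$ is a sphere $Y$ with $m$ holes, and it contains $P$. Each finger of $\delta_t$ gives two intersections with $c_m$.

We claim that $\delta_t$ and $c_m$ are in minimal position in $\Sigma_m\setminus\{P\}$. Otherwise they bound a bigon that misses $P$ \cite[Section 1.2]{FM}. Passing to a smaller bigon if another $c_j$ enters it, we find an arc of $\delta_t$ that cuts off a disk, missing $P$, from $Y$ or from some $T_j$.

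An arc of $\delta_t$ in $Y$ either joins two different boundary components, or turns around $P$. In the second case one of its sides contains $P$, and the other side is not a disk. So the arc lies in some $T_j$.

There it follows an edge path without backtracking, which begins and ends on $y_j$ or $y_{j+1}$. This path is homotopic relative to its ends to a subarc of $c_j$. A path without backtracking is unique in its homotopy class. By \eqref{eq:faces} it is therefore, up to reversal, one of
$$y_j\,w\,y_{j+1},\qquad y_{j+1}^{-1}\,q_j\,y_j^{-1},\qquad y_j\,w\,q_j\,y_j^{-1},\qquad y_{j+1}^{-1}\,q_j\,w\,y_{j+1},$$
where $w=r_jp_j^{-1}q_j^{-1}r_j^{-1}p_j$. Each of these contains the turn $r_jp_j^{-1}$ or the turn $q_jy_j^{-1}$. Both turns join two incoming sides of a square, and this contradicts regularity.

Hence $i(\delta_t,c_m)\geq 2\cdot5^{mt-1}$ for all $t\geq1$. Since pushing along $\gamma_m^{\,s}$ gives $f_{\gamma_m}^{\,s}$, the theorem follows.
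\end{proof}

\begin{corollary}\label{cor:lower}
Let $K$ have a diagram on $\Sigma_m$ whose shadow is homotopic to $\gamma_m^{\,s}$. Then $K$ has genus $m$, and for every $k\geq2$,
$$\crn_k(K)\geq\frac k8\left(5^{ms/k}-6\right).$$
\end{corollary}
\begin{proof}
By Lemma \ref{lem:fill} the given representative is irreducible. By Lemma \ref{lem:proj} and Theorem \ref{thm:Ku}, the curve $\gamma_m^{\,s}$ is homotopic on $\Sigma_m$ to a shadow with $k$ arcs and at most $\crn_k(K)$ crossings. Lemma \ref{lem:arcs} and Theorem \ref{thm:growth} now give $5^{ms}\leq(8\crn_k(K)/k+6)^k$.
\end{proof}

\section{Removing the self-crossings of an arc}\label{sec:upper}
\subsection{Sweeps}
Let $\alpha$ be a proper subarc of a diagram. We read the crossings on $\alpha$ as a word in which each letter occurs once or twice.

\begin{definition}
A \emph{sweep} of $\alpha$ is an interval that grows from a point of $\alpha$ until it covers $\alpha$, absorbing one occurrence of a letter at a time at one of its two \emph{tips}. Each tip has a \emph{weight}, which is initially $1$. When a tip absorbs an occurrence $x$, there are two cases.
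\begin{enumerate}
\item If the interval contains no other occurrence of the same letter, then the weight of the tip is unchanged, and we record it as $w(x)$.
\item If the interval already contains the other occurrence $x'$, then the weight of the tip increases by $2w(x')$.
\end{enumerate}
\end{definition}

Weights never decrease, and letters that occur only once on $\alpha$ have no effect on them.

\begin{lemma}\label{lem:sweep}
Suppose that $\alpha$ has a sweep with all weights at most $W$. Then Reidemeister moves near $\alpha$ replace it by a simple arc $\alpha'$, with the following effect on the other crossings.
\begin{itemize}
\item Each crossing of $\alpha$ with the rest of the diagram is replaced by at most $W$ crossings.
\item At each end of $\alpha$ there are at most $W/2$ new crossings between $\alpha'$ and the adjacent part of the diagram.
\item Nothing else changes.
\end{itemize}
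\end{lemma}
\begin{proof}
We show by induction that the swept interval can be replaced by a simple arc $J$ with the following crossings. At each absorbed occurrence $x$ whose partner lies outside the interval, $w(x)$ parallel pieces of $J$ cross the other branch. Just ahead of a tip of weight $w$, there are $(w-1)/2$ nested fingers of $J$, each of which turns around the tip and crosses the unswept part of the diagram once.

In case (1) the tip approaches a branch that does not belong to $J$. Push the fingers across this branch, over it if the tip is to pass over it and under it otherwise. For each finger this is a second Reidemeister move followed by a third. The third move is allowed because the branch lies above both of the other pieces, or below both. Then advance the tip. The branch is now crossed by $w$ parallel pieces of $J$.

In case (2) the tip approaches $w(x')$ parallel pieces of $J$. Advance the tip, and push these pieces and the fingers ahead of it by an isotopy of the surface. The arc $J$ stays simple and has $w(x')$ more fingers at this tip, so the weight increases by $2w(x')$ as required.
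\end{proof}

\subsection{An inequality for Gauss words}
For a word $v$ in which each letter occurs at most twice, let $Z(v)$ be the final weight of a single tip that reads $v$ from left to right. The \emph{span} of a repeated letter is the closed interval between its two occurrences. The recursion for the weight gives
$$Z(v)=\sum_S2^{|S|},$$
where $S$ ranges over the sets of repeated letters with pairwise disjoint spans. For example, $Z(abab)=5$. Put $\theta=5^{1/4}$.

\begin{lemma}\label{lem:word}
If $v$ has length $\ell$ and no two adjacent letters of $v$ are equal, then $Z(v)\leq\theta^{\ell}$.
\end{lemma}
\begin{proof}
Call a position \emph{closing} if it is the second occurrence of a letter, and \emph{opening} otherwise. Opening positions at the end of $v$ do not affect $Z(v)$, so we delete them. Then $v$ splits into segments, each consisting of a nonempty run of opening positions followed by a nonempty run of closing positions.

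If a repeated letter occurs in a segment, its span contains the gap between the two runs of that segment. So each set $S$ in the sum has at most one letter occurring in any given segment.

Let $a_j$ be the number of letters that occur twice in the $j$-th segment, and let $e_j$ be the number of its remaining positions. Call a letter \emph{shared} if it occurs in two different segments. For a set $S$ of shared letters put
$$g_j(S)=\begin{cases}1+2a_j&\text{if no letter of $S$ occurs in the $j$-th segment,}\\ \sqrt2&\text{if exactly one does,}\\ 0&\text{otherwise.}\end{cases}$$
Summing first over the letters that are not shared, we get $Z(v)\leq\sum_S\prod_jg_j(S)$.

Regard $g_j$ as a function of the indicator variables of the shared letters in the $j$-th segment. Each variable occurs in exactly two of these functions. Applying the Cauchy--Schwarz inequality to one variable at a time (a case of Finner's inequality \cite{Fi}), we obtain
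$$Z(v)\leq\prod_j\|g_j\|_2\leq\prod_j\left((1+2a_j)^2+2e_j\right)^{1/2}.$$

The $j$-th segment has length $2a_j+e_j\geq2$. Also $(a_j,e_j)\neq(1,0)$, since adjacent letters are different. It remains to check that
$$(1+2a)^2+2e\leq5^{\,a+e/2}$$
for all such pairs. For $(a,e)=(0,2)$, $(1,1)$ and $(2,0)$ this says that $5\leq5$, $11\leq5\sqrt5$ and $25\leq25$. Every other pair is reached from these by raising $a$ when $a\geq2$ and $e=0$, and then raising $e$. The first step multiplies the left side by at most $49/25<5$, and the second multiplies it by at most $7/5<\sqrt5$.
\end{proof}

\subsection{Sweeping in both directions}
If an arc is swept from its middle, each tip reads only half of the word. The two tips interact through the letters that occur in both halves. A suitable delay of one tip makes this interaction negligible.

\begin{lemma}\label{lem:two}
Suppose that the word of an arc has length at most $2\ell$, involves at most $n$ different letters, where $n\geq2$, and has no two equal adjacent letters. Then the arc has a sweep with all weights at most $\theta^{\ell}\exp(C_0\sqrt{n\log n})$, where $C_0$ is an absolute constant.
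\end{lemma}
\begin{proof}
Start at a point that divides the word into two halves of length at most $\ell$. Put $\Delta=\lceil\log_\theta(4n)\rceil$ and $M=\lceil\sqrt{n\Delta}\,\rceil$. Given a delay $\tau\in\{0,\dots,M-1\}$, we use the following schedule. At time $T=1,2,\dots$ the first tip absorbs the $T$-th position of its half, and then the second tip absorbs the $(T-\tau)$-th position of its half, whenever these positions exist.

A \emph{cross letter} is a letter that occurs in both halves. It is \emph{near} if the times at which its occurrences are absorbed differ by less than $\Delta$. Each cross letter is near for at most $2\Delta$ values of $\tau$. So we can choose $\tau$ such that the number $\beta$ of near letters satisfies
$$\beta\leq2n\Delta/M\leq2\sqrt{n\Delta}.$$

Consider one tip, and let $v(t,T]$ be the word that it reads at times $t+1,\dots,T$. The recursion for its weight is linear, with a source term for each cross letter that this tip absorbs second. So its weight after its step at time $T$ equals
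\begin{equation}\label{eq:source}
Z(v(0,T])+\sum_x2\,w(x')\,Z(v(t_x,T]).
\end{equation}
Here $x$ ranges over the occurrences of cross letters that this tip has absorbed at a time $t_x\leq T$, and whose partner $x'$ had been absorbed before, at a time $t_{x'}\leq t_x$.

The \emph{normalized weight} of a step at time $T$ is the resulting weight divided by $\theta^T$. Write $z(x')$ for the normalized weight of the step that absorbs $x'$. By Lemma \ref{lem:word} and \eqref{eq:source}, every normalized weight is at most
\begin{equation}\label{eq:norm}
1+\sum_x2\,z(x')\,\theta^{\,t_{x'}-t_x}.
\end{equation}

Number the near letters in the order in which their second occurrences are absorbed. Let $\zeta_j$ be the maximum of $1$ and all normalized weights before the second occurrence of the $j$-th near letter is absorbed. Let $\zeta_{\beta+1}$ be the corresponding maximum over the whole sweep.

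For a step counted in $\zeta_j$, the letters that are not near contribute at most $2n\theta^{-\Delta}\zeta_j\leq\zeta_j/2$ to \eqref{eq:norm}. The $i$-th near letter contributes only if $i<j$, and then it contributes at most $2\zeta_i$. Therefore
$$\zeta_j\leq2+4\sum_{i<j}\zeta_i,$$
and by induction $\zeta_j\leq2\cdot5^{j-1}$. The sweep ends by time $\ell+M$, so all weights are at most $2\cdot5^{\beta}\theta^{\ell+M}$. Both $\beta$ and $M$ are $O(\sqrt{n\log n})$.
\end{proof}

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that every virtual knot $K$ with $\crn(K)=n\geq2$ satisfies
$$\crn_k(K)\leq5^{\,n/(2k)}\exp\bigl(C\sqrt{n\log n}\bigr)\qquad\text{for }2\leq k\leq n.$$
Such a $k$-arc diagram can be obtained from any minimal diagram by Reidemeister moves on the same surface.
\end{theorem}
\begin{proof}
In the Gauss word of a minimal diagram no two adjacent letters are equal, since otherwise a first Reidemeister move on the Gauss diagram would remove a crossing. Put $\ell=\lceil n/k\rceil$ and cut the diagram into $k$ arcs whose words have length at most $2\ell$. By Lemma \ref{lem:two} each arc has a sweep with weights at most $W=\theta^\ell\exp(C_0\sqrt{n\log n})$.

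Apply Lemma \ref{lem:sweep} to the arcs one after another. Treating one arc does not change the self-crossings of any other arc. It only inserts letters that occur once in the words of the other arcs, and these do not affect the weights of their sweeps. So the same bound $W$ applies at every stage, and at the end all $k$ arcs are simple.

A crossing between two different arcs is multiplied by at most $W$ when each of these two arcs is treated, and it is not affected otherwise. At each of the $k$ cut points we create at most $(W/2)W+W/2\leq W^2$ crossings. The final diagram therefore has at most $(n+k)W^2$ crossings. Since $\theta^{2\ell}\leq\sqrt5\cdot5^{n/(2k)}$, the theorem follows.
\end{proof}

\section{The growth rates and the question of Belousov, Chernov, Malyutin and Sadykov}\label{sec:rates}
It remains to control the virtual bridge index of the examples. Give $\gamma_m$ the descending crossing information, so that the first passage through each crossing after $P$ is an overpass. Then tie $b-1$ small trefoils in the knot just after $P$. Call the resulting virtual knot $K_{m,b}$.

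\begin{lemma}\label{lem:bridge}
For $m\geq3$ and $b\geq1$ we have $\vb(K_{m,b})=b$ and $\crn(K_{m,b})\leq2m+3(b-1)$.
\end{lemma}
\begin{proof}
The bound on the crossing number is given by the diagram. The knot is non-trivial, since it has genus $m$ by Corollary \ref{cor:lower}.

Mark the strand through $P$. In each trefoil, with Gauss code $O1\,U2\,O3\,U1\,O2\,U3$, mark the strand through $O2$. Travelling from $P$, we can mark the remaining strands of the trefoils in turn. At each later underpass the overstrand has already been traversed, so we can mark all the other strands too. Theorem \ref{thm:Po} gives $\vb(K_{m,b})\leq b$.

Now use one color outside the trefoils. Each trefoil has three Fox $3$-colorings with this color at both of its ends. This gives $3^b$ colorings, so $\vb(K_{m,b})\geq b$.
\end{proof}

\begin{theorem}\label{thm:main}
For all $k\geq2$ and $b\geq1$,
$$\limsup_{\substack{\crn(K)\to\infty\\ \vb(K)=b}}\crn_k(K)^{1/\crn(K)}=5^{1/(2k)}.$$
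In particular $\lambda_b=5^{1/4}$, independently of $b$.
\end{theorem}
\begin{proof}
The upper bound is Theorem \ref{thm:upper}. The shadow of $K_{m,b}$ is homotopic to $\gamma_m$, so Corollary \ref{cor:lower} gives
$$\crn_k(K_{m,b})\geq\frac k8\left(5^{m/k}-6\right).$$
This tends to infinity with $m$. There are only finitely many virtual knots of each crossing number, so $\crn(K_{m,b})$ tends to infinity as well. By Lemma \ref{lem:bridge} these knots have virtual bridge index $b$, and for large $m$,
$$\crn_k(K_{m,b})^{1/\crn(K_{m,b})}\geq\left(\tfrac k8\bigl(5^{m/k}-6\bigr)\right)^{1/(2m+3b-3)}.$$
The right side tends to $5^{1/(2k)}$.
\end{proof}

The rate $\mu_g$ is defined in \cite{BCMS2} in the same way as $\lambda_b$, with the genus fixed in place of the bridge index. Our bounds give the following information about knots of fixed genus.

\begin{corollary}
We have $\mu_g\leq5^{1/4}$ for every $g\geq0$. For each $g\geq3$ and $k\geq2$ there are a constant $c>0$ and infinitely many virtual knots $K$ of genus $g$ with $\crn_k(K)\geq\exp\bigl(c\sqrt{\crn(K)}\bigr)$.
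\end{corollary}
\begin{proof}
The first statement follows from Theorem \ref{thm:upper}. For the second, draw $\gamma_g^{\,s}$ as $s$ parallel copies of $\gamma_g$ joined cyclically. This shadow has $2gs^2+s-1$ crossings. Choose any crossing information, apply Corollary \ref{cor:lower}, and let $s$ tend to infinity.
\end{proof}

The examples in Theorem \ref{thm:main} have genus tending to infinity, so they do not decide the values of $\mu_g$.

\end{document}
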